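\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\J{\mathcal{J}}
\def\Cone{\mathcal{C}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
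\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{Every Engel structure is realised by a CR submanifold of $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every oriented Engel structure on a closed, oriented $4$-manifold is exactly the field of complex tangencies of an embedding into $\C^3$. The isotopy classes containing such an embedding are determined by a single $2$-torsion cohomology class, and in each of them these embeddings are $C^0$-dense. Moreover, every small perturbation of the Engel structure is induced by a perturbation of the embedding.

This answers two questions of Fern\'andez, del Pino and Zhou. It also shows that, in contrast with Contact Topology, being a CR submanifold of complex space puts no restriction on an Engel structure.
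\end{abstract}
\maketitle

\section{Introduction}

A plane field $\D$ on a $4$-manifold $N$ is \emph{Engel} if $[\D,\D]$ has rank $3$ and $[\D,[\D,\D]]=TN$. Any two such fields are locally isomorphic. Globally, they exist on every parallelisable $4$-manifold \cite{Vo} and in every formal class \cite{CPPP}, and the loose and the overtwisted ones are classified by formal data \cite{CPP,PV}. These results concern homotopy classes. An individual Engel structure is a much finer object, because Gray stability fails: arbitrarily small deformations can change the dynamics of its characteristic line field \cite{Go,Mo}.

Engel structures also arise in complex geometry, as the complex tangencies $TN\cap iTN$ of real $4$-dimensional submanifolds of $\C^3$; see \cite{BES} for the local theory. Y.~Eliashberg asked whether this can happen for a closed submanifold. Fern\'andez, del Pino and Zhou \cite{FPZ} recently found the first examples, which are diffeomorphic to $M^3\times\S^1$. Apart from an explicit example on the $4$-torus, their method does not allow one to prescribe the Engel structure. They asked whether every perturbation of the structure comes from a perturbation of the embedding, whether Cartan prolongations can occur, and whether embeddability in $\C^3$ could be a source of rigidity. Behind all three lies the following problem.

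\begin{question}\label{q:main}
Which Engel structures on closed $4$-manifolds are the complex tangencies of an embedding into $\C^3$?
\end{question}

The corresponding condition in Contact Topology is very restrictive. A closed hypersurface of $\C^2$ with contact complex tangencies is Stein fillable, and hence tight \cite{El}. We show that the answer to Question~\ref{q:main} is: all of them.

\subsection{Statement of results}

Let $N$ be a closed, connected, oriented $4$-manifold with an oriented Engel structure $\D$. A bundle monomorphism $F\colon TN\to\C^3$ \emph{realises} $\D$ if
\[
F(TN)\cap iF(TN)=F(\D).
\]
An immersion realises $\D$ if its differential does. In particular it is then co-real, that is, its complex tangencies have rank $2$.

\begin{theorem}\label{thm:main}
There is an embedding $N\hookrightarrow\C^3$ that realises $\D$.
\end{theorem}

We can also say exactly which isotopy classes occur. Let $g\colon N\hookrightarrow\C^3$ be any embedding. Its normal bundle is trivial, and $TN$ has a framing whose first two vectors span $\D$. Together, such framings give a map $G\colon N\to\GL(6,\R)$. Its effect on fundamental groups is a class in $H^1(N;\Z/2)$, and other choices change this class by the reduction of an integral class. Its Bockstein
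\[
o(g,\D)\in H^2(N;\Z)
\]
therefore depends only on $\D$ and the isotopy class of $g$.

\begin{theorem}\label{thm:h}
The following are equivalent for an embedding $g\colon N\hookrightarrow\C^3$:
\begin{enumerate}
\item $g$ is isotopic to an embedding that realises $\D$;
\item $g$ is isotopic to embeddings that realise $\D$ and are arbitrarily $C^0$-close to $g$;
\item $dg$ is homotopic, through monomorphisms, to one that realises $\D$;
\item $o(g,\D)=0$.
\end{enumerate}
\end{theorem}

For instance, if $H_1(N;\Z)$ has no $2$-torsion, then every embedding can be approximated by embeddings realising any given $\D$. For co-real embeddings, with no condition on the complex tangencies, the $h$-principle is due to Gromov \cite{Gr}; see also \cite{Sl}. That is an open condition, whereas realising $\D$ is a system of four real equations.

The next result answers the first question of \cite{FPZ}.

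\begin{theorem}\label{thm:stab}
Let $f$ be an embedding or immersion that realises $\D$, and let $\mathcal U$ be a $C^\infty$-neighbourhood of $f$. Every plane field sufficiently $C^\infty$-close to $\D$ is realised by an element of $\mathcal U$.
\end{theorem}

The second question of \cite{FPZ} is answered by part (i) of the following corollary. Part (ii) should be compared with the knotted examples in \cite{FPZ}, whose Engel structures are only known to be homotopic.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item The Cartan prolongation of any oriented contact structure on a closed $3$-manifold, tight or overtwisted, is realised by an embedding into $\C^3$.
\item Every $(N,\D)$ is realised by infinitely many pairwise non-isotopic embeddings.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:h} first constructs a degenerate solution, which is constant along most of the orbits of a vector field $L$ tangent to $\D$. This idea comes from \cite{FPZ}, where the fibres of a circle bundle are shrunk onto a totally real $3$-manifold. In general the orbits do not close up, so the solution has to travel a definite distance in $\C^3$ along them. A standard flow box only allows a small step. The main new ingredient is Proposition~\ref{prop:supply}: after an \emph{isotopy} of $\D$, a flow box contains as many consecutive copies of a smaller flow box of fixed size as we wish.

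\begin{remark}
Adding loops to the curves that describe an Engel structure is the method of \cite{CPPP,CPP}, which goes back to Little \cite{Li}, and replication is a key step in \cite{PV}. Those constructions are homotopies of Engel structures, so they cannot be used when $\D$ is prescribed. We also use the algebraic inversion of underdetermined operators due to Nash and Gromov \cite[\S2.3]{Gr}, and the logarithmic cut-offs of \cite{BH}.
\end{remark}

\begin{remark}
We do not prove a parametric or relative version of Theorem~\ref{thm:h}. It remains possible that the space of embeddings realising a fixed $\D$ has more topology than formal data predict.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} fixes the local model and collects some tools. In Section~\ref{sec:lin} we invert the linearised equation, prove Theorem~\ref{thm:stab}, and show how to perturb degenerate solutions into genuine ones. Section~\ref{sec:rep} contains the replication argument. In Section~\ref{sec:collapse} we solve the equation outside finitely many disjoint boxes, and in Section~\ref{sec:fill} we solve it inside them. The remaining topological arguments are in Section~\ref{sec:proofs}.

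\section{Preliminaries}\label{sec:prelim}

Objects are smooth unless we call them continuous, and closeness refers to the $C^\infty$-topology unless another one is named. We write $I=[-1,1]$, and $B_r\subset\R^3$ for the open ball of radius $r$. Linear maps into $\C^3$ are extended complex-linearly to complex vectors.

\subsection{Engel structures}

Put $\E=[\D,\D]$. The \emph{characteristic line field} $\W\subset\D$ is defined by $[\W,\E]\subset\E$. Brackets give isomorphisms $\E/\D\cong\Lambda^2\D$ and $TN/\E\cong(\D/\W)\otimes(\E/\D)$. Since $N$ and $\D$ are oriented, all the steps of the flag $\W\subset\D\subset\E\subset TN$ are trivial line bundles.

We write Engel's normal form on $\R^3_z\times\R_t$, with $z=(z_1,z_\perp)$, as
\[
\D_0=\langle\partial_t,c_0(t)\rangle,\qquad c_0(t)=(1,t,t^2).
\]
Here $\W=\langle c_0\rangle$. Let $A_{t_0,\ell}$ be the linear map with $A_{t_0,\ell}\,c_0(t)=c_0(t_0+\ell t)$ for all $t$. Then $\D_0$ has the symmetries
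\begin{equation}\label{eq:sym}
(z,t)\mapsto(w+\rho A_{t_0,\ell}z,\;t_0+\ell t),\qquad w\in\R^3,\quad \rho,\ell\neq0.
\end{equation}

For a function $y(t)$ set
\[
\J y=\big(\tfrac12y'',\ \tfrac12(ty''-y'),\ y-ty'+\tfrac12t^2y''\big).
\]
Then $(\J y)'=\frac12y'''c_0$, so the graph of $\J y$ is tangent to $\D_0$. Conversely, if the graph of $z(t)$ is tangent to $\D_0$, then $z=\J y$ for $y=z_3-2tz_2+t^2z_1$. Thus the differential operator
\[
\Pi z=\J(z_3-2tz_2+t^2z_1)
\]
makes every curve tangent to $\D_0$, and does not change it on intervals where it already is.

\begin{lemma}\label{lem:darboux}
Let $U\subset\R^4$ be open and $X\subset U$ compact. If a plane field $\D'$ on $U$ is close enough to $\D_0$, then $\Phi^*\D_0=\D'$ on $X$ for a diffeomorphism $\Phi$ with compact support in $U$. Moreover, $\Phi\to\Id$ as $\D'\to\D_0$.
\end{lemma}

\begin{proof}
Cut off $\D'$ so that it equals $\D_0$ outside a fixed compact neighbourhood of $X$. In the coordinates $(t,y,p,q)$ with $p=y'$ and $q=y''$ we have $\D_0=\{dy=p\,dt,\ dp=q\,dt\}$. Work on a large coordinate box. A coordinate change close to the identity, given by the characteristic flow from $\{q=0\}$, makes $\W'=\langle\partial_q\rangle$. Then $\E'$ is the pullback of a contact structure close to $\{dy=p\,dt\}$. After a cut-off, Gray's theorem makes it standard. Now $\D'=\{dy=p\,dt,\ dp=q'dt\}$ for a function $q'$ close to $q$, which we take as the last coordinate. Finally, interpolate the resulting map with the identity away from $X$.
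\end{proof}

\subsection{Modifications}

Let $L$ be a nowhere vanishing vector field and $Q=TN/\langle L\rangle$. An oriented plane field containing $L$ is the same as a \emph{direction field}: a nowhere vanishing section $c$ of $Q$, up to positive factors. In a flow box, where $L$ is a positive multiple of $\partial_t$, this is a time-dependent vector field $c(z,t)$.

\begin{definition}
Suppose that $\D$ contains $L$. A \emph{modification} of $\D$, or of its direction field, \emph{supported in} an open set $\Omega$ is an oriented plane field $\Phi^*\D$ that contains $L$, where $\Phi$ is isotopic to the identity through diffeomorphisms with compact support in $\Omega$.
\end{definition}

If $\langle\partial_t,c\rangle$ is Engel, the function $\Delta(c)=\det(c,\partial_tc,\partial_t^2c)$ vanishes exactly where $\partial_t\in\W$. We say that $c$ has \emph{finite type} if $\Delta(c)$, as a function of $t$, has no zero of infinite order. In that case the vectors $\partial_t^kc$, $k\geq0$, span $\R^3$ at every point.

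Suppose that $\langle\partial_t,c\rangle=\Phi^*\D_0$ is a modification, and let $T$ be the time component of $\Phi$. Put $X=\Phi_*\partial_t$ and $Y=\Phi_*c$. For some $k>0$ we have $[X,Y]\equiv kc_0'$ modulo $\D_0$, and so $[X,[X,Y]]\equiv k(\partial_tT)c_0''$ modulo $[\D_0,\D_0]$. Hence
\begin{equation}\label{eq:sign}
\Delta(c)=(\text{a positive function})\cdot\partial_tT.
\end{equation}

Most of our modifications are of the following kind. A family $\Psi_t$ of diffeomorphisms, with compact support in a ball or cube, \emph{slides along} $c$ if $\partial_t\Psi_t(z)\in\R\,c(\Psi_t(z),t)$. If it also starts and ends with the identity, then
\[
\Psi_t^*c=(\Psi_t^{-1})_*c
\]
is a modification of $c$, given by $\Phi(z,t)=(\Psi_t(z),t)$. This $\Phi$ is isotopic to the identity because the group of compactly supported diffeomorphisms of $\R^3$ is contractible \cite{Hat}.

\subsection{Integration along a flow}

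The next lemma is a standard fact; compare \cite[\S6.4]{DH}. Let $\varphi_s$ be the flow of $L$.

\begin{lemma}\label{lem:flow}
Let $b_0\geq0$ be a function such that every forward orbit meets $\{b_0>0\}$.
\begin{enumerate}
\item For every $e\colon N\to\C^3$ there is a map $u$ with $Lu=e$ on $\{b_0=0\}$.
\item If every orbit segment of duration $\eps$ meets $\{b_0>0\}$, there is a function $0<h\leq\eps$ with $Lh=b-1$, where $b$ is $b_0$ times a positive function.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness the hypothesis of (ii) holds for some $\eps$. Put $B(p,s)=\int_0^sb_0(\varphi_rp)\,dr$, and rescale $b_0$ so that $B(\cdot,\eps)\geq1$. Choose $\chi$ with $\chi(0)=1$, $\chi'<0$ on $[0,1)$ and $\chi=0$ on $[1,\infty)$. Then
\[
u(p)=-\int_0^\infty\chi(B(p,s))\,e(\varphi_sp)\,ds
\quad\text{satisfies}\quad
Lu=e+b_0\int_0^\infty\chi'(B(\cdot,s))\,e\circ\varphi_s\,ds.
\]
For (ii), apply the same formula to the scalar function $e=-1$.
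\end{proof}

\subsection{Embeddings avoiding a thin set}

\begin{lemma}\label{lem:convex}
Let $g$ be an embedding and let $\Lambda\subset\Hom(TN,\C^3)$ be a compact set of monomorphisms, with convex fibres, that contains $dg$. If $g'$ is sufficiently $C^0$-close to $g$ and $dg'\in\Lambda$, the linear homotopy from $g$ to $g'$ is an isotopy.
\end{lemma}

\begin{proof}
All maps in the homotopy have differential in $\Lambda$. In a chart, the mean of such a differential along a short segment near $p$ is close to $\Lambda_p$, hence injective. So these maps are injective on balls of a radius depending only on $\Lambda$. Distant points are separated by $C^0$-closeness to $g$.
\end{proof}

A \emph{principal subspace} of $\Hom(T_pN,\C^3)$ is a set $\{F+w\otimes\xi : w\in\C^3\}$ with $0\neq\xi\in T_p^*N$. We call a closed set $\Sigma\subset\Hom(TN,\C^3)$ \emph{thin} if every principal subspace either lies in $\Sigma$ or meets it in a semialgebraic set of codimension at least $2$. The following is a version of Gromov's theorem on directed embeddings \cite[\S2.4.5]{Gr}. We include the proof because our $\Sigma$ will not be invariant under reparametrisations.

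\begin{lemma}\label{lem:thin}
Let $\Sigma$ be thin and let $g$ be an embedding. Let $F_s$ be a continuous homotopy of monomorphisms, constant near a closed set $X$, with $F_0=dg$ and $F_1$ disjoint from $\Sigma$. Then an arbitrarily $C^0$-small isotopy, fixed near $X$, takes $g$ to an embedding whose differential avoids $\Sigma$.
\end{lemma}

\begin{proof}
Suppose first that $F=F_1$ satisfies $|F-dg|<1/20$ for the metric induced by $g$. We may assume that $F$ is smooth. Using almost orthonormal charts and a partition of unity, write
\[
F-dg=\sum_le_l\otimes dx_l,\qquad\sum_l|e_l|\,|dx_l|\leq\tfrac14,
\]
where $x_l$ is a coordinate function and $e_l$ has compact support in its chart, away from $X$. For small $\eta>0$ put
\[
\Omega_p=\{w : |w|<|e_1(p)|+\eta,\ F(p)+(w-e_1(p))\otimes dx_1\notin\Sigma\}.
\]
These sets form an open family. Each contains $e_1(p)$, is connected, and has $0$ in its convex hull. Under these hypotheses, Gromov's loop lemma (\cite[\S2.4.1]{Gr}, in the form given in \cite[\S3]{MDN}) provides a smooth family of loops $\gamma(p,\cdot)$ in $\Omega_p$ of mean zero, vanishing near $X$ and near the boundary of the chart. For $\lambda$ large,
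\[
g'=g+\lambda^{-1}\int_0^{\lambda x_1}\gamma(\cdot,s)\,ds
\]
is $C^0$-close to $g$, and $dg'+\sum_{l>1}e_l\otimes dx_l$ avoids $\Sigma$. Repeat this for each $l$. The final differential avoids $\Sigma$ and is within $1/2$ of $dg$, so Lemma~\ref{lem:convex} applies.

In general write $F_s=R_s\,dg$ with $R_s\colon N\to\GL(6,\R)$ equal to the identity for $s=0$ and near $X$. The sets $\Sigma_s=R_sR_1^{-1}\Sigma$ are thin, and $dg$ avoids $\Sigma_0$. Subdivide $[0,1]$ so that $|R_{s_{k+1}}R_{s_k}^{-1}-\Id|<1/20$. If $dg_k$ avoids $\Sigma_{s_k}$, the first case applies to $R_{s_{k+1}}R_{s_k}^{-1}dg_k$ and $\Sigma_{s_{k+1}}$, and produces $g_{k+1}$.
\end{proof}

\section{The linearised equation: proof of Theorem \ref{thm:stab}}\label{sec:lin}

Let $(L,c)$ be a frame of $\D$. For $f\colon N\to\C^3$ and $\tau\colon N\to\C$ put
\[
Z=L-\tau c,\qquad P(f,\tau)=Zf.
\]

\begin{definition}
The pair $(f,\tau)$ is a \emph{weak realisation} of $\D$ if $P(f,\tau)=0$, $\Im\tau\geq0$, and $df\colon TN\otimes\C\to\C^3$ is surjective.
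\end{definition}

If $\Im\tau>0$, the kernel $\C Z$ of $df$ contains no real vector, and $f$ is an immersion realising $\D$. Every immersion realising $\D$ arises in this way, for a suitable sign of $c$.

Call any pair $(f,\tau)$ \emph{regular} if, for some $m$, the vectors $w_k=Z^k(cf)$, $0\leq k\leq m$, span $\C^3$ at every point. For fixed $m$ this is an open condition. For a weak realisation we have $w_k=df(\ad_Z^kc)$, so the spanning condition holds in two cases:
\begin{enumerate}[label=(R\arabic*)]
\item at points where $Z\notin\W\otimes\C$, with $m=2$, by the Engel condition;
\item at points near which $\tau=0$, provided that $c$ has finite type.
\end{enumerate}

\begin{lemma}\label{lem:inverse}
On regular pairs with a given $m$, the linearisation $(u,\mu)\mapsto Zu-\mu w_0$ of $P$ has a right inverse $S(f,\tau)$, such that $S(f,\tau)e$ is a differential operator in $(f,\tau,e)$, linear in $e$.
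\end{lemma}

\begin{proof}
Write $e=\sum_ke_kw_k$ with $e_k=w_k^*\big(\sum_jw_jw_j^*\big)^{-1}e$. Set
\[
u=\sum_{k=0}^m\sum_{j=0}^{k-1}\big((-Z)^je_k\big)\,w_{k-1-j},\qquad\mu=-\sum_{k=0}^m(-Z)^ke_k.
\]
The sum giving $Zu$ telescopes to $e+\mu w_0$.
\end{proof}

We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{Ham}: \emph{a smooth tame map between open subsets of tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses, is locally surjective.} Applying it to smaller open sets, we see that such a map is open. Differential operators on a closed manifold are smooth tame \cite[II.2.2.7]{Ham}.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The pair $(f,\tau)$ is regular by (R1). Let the vector fields $L$ and $c$ vary too. By Lemma~\ref{lem:inverse}, the map $(L,c,f,\tau)\mapsto(L,c,Lf-\tau cf)$ is open near the given point. A plane field close to $\D$ has a frame $(L',c')$ close to $(L,c)$, so $L'f'=\tau'c'f'$ has a solution close to $(f,\tau)$. It satisfies $\Im\tau'>0$, and $df'$ is still surjective.
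\end{proof}

\begin{proposition}\label{prop:desing}
Let $(f,ia)$ be a regular weak realisation, where the function $a\geq0$ vanishes to infinite order on $R=\{a=0\}$. Suppose that no forward orbit of $L$ is contained in $R$. Then $(f,ia)$ can be approximated by weak realisations $(f',\tau')$ with
\[
\Im\tau'>0,\qquad|\Re\tau'|+a\leq2\Im\tau'.
\]
\end{proposition}

\begin{proof}
By compactness there is a function $b_0\geq0$, vanishing near $R$, such that every forward orbit meets $\{b_0>0\}$. Lemma~\ref{lem:flow} gives $u_0$ with $Lu_0=i\,cf$ near $R$. The error $e=Zu_0-i\,cf$ equals $-ia\,cu_0$ near $R$, so it vanishes to infinite order on $R$. Hence $k=(u_0,i)-S(f,ia)e$ lies in the kernel of the linearisation, and its second component equals $i$ on $R$.

Put $x=(f,ia)$. Since $P$ is quadratic, $P(x+\eps y)=\eps\big(DP(x)y+\eps B(y)\big)$ with $B(u,\mu)=-\mu\,cu$. Consider
\[
(\eps,y)\mapsto\big(\eps,\ DP(x)y+\eps B(y)\big).
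\]
This map sends $(0,k)$ to $(0,0)$. Near that point its derivative has the right inverse
\[
(\dot\eps,e)\mapsto\big(\dot\eps,\ S(x+\eps y)(e-\dot\eps B(y))\big),
\]
so the map is open. Thus for small $\eps>0$ there is $y=(u,\mu)$, as close to $k$ as we like, with $P(x+\eps y)=0$. We may assume that $|\mu-i|<1/4$ on a fixed neighbourhood of $R$. There $\tau'=ia+\eps\mu$ satisfies the inequalities. Elsewhere $a$ has a positive lower bound, and they hold for small $\eps$.
\end{proof}

\section{Replicating the model}\label{sec:rep}

This section concerns only real geometry. For $K>0$ let $\Cone_K=\{w\in\R^3\setminus0 : |w_\perp|\leq Kw_1\}$.

\begin{definition}
A \emph{block} of a direction field $c$ over $U\subset\R^3$ is an interval $J$ such that $c(z,t)=c_0(\vartheta(t))$ on $U\times J$, for an increasing diffeomorphism $\vartheta\colon J\to I$. Different blocks are always understood to be disjoint.
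\end{definition}

The goal of the section is the following statement. Its point is that $K$ and $r$ do not depend on $n$.

\begin{proposition}\label{prop:supply}
There are constants $K$ and $0<r<1$ with the following property. For every $n$, the field $c_0$ has a modification of finite type, supported in $B_1\times(-1,1)$, that takes values in $\Cone_K$ and has $n$ blocks over $B_r$.
\end{proposition}

\subsection{Steering}

The vectors $c_0(t)$ span $\R^3$ on every subinterval of $I$. We can therefore choose a covector-valued function $\mu(t)$, supported in any given open subinterval, with $\int_Ic_0\otimes\mu=\Id$. Put $M(t)=\int_{-1}^tc_0\otimes\mu$. If $\kappa$ has compact support and is $C^1$-close to the identity, the families
\begin{equation}\label{eq:steer}
\Id+M(t)(\kappa-\Id)\qquad\text{and}\qquad\Id+(\Id-M(t))(\kappa-\Id)
\end{equation}
slide along $c_0$ and stay $C^1$-close to the identity. The first goes from $\Id$ to $\kappa$, and the second goes back.

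\begin{lemma}\label{lem:steer}
Let $\kappa_s$, $s\in[0,1]$, be an isotopy with compact support in a ball or cube $U$, and let $\eta>0$. There is an $m$ such that, whenever $c$ has $m$ blocks over $U$, some family $\Psi_t$ slides along $c$ from $\kappa_0$ to $\kappa_1$, is locally constant outside the blocks, and stays $\eta$-close in $C^1$ to $\{\kappa_s\}$.
\end{lemma}

\begin{proof}
In the $k$-th block use \eqref{eq:steer} with $\kappa=\kappa_{k/m}\circ\kappa_{(k-1)/m}^{-1}$, composed with $\kappa_{(k-1)/m}$.
\end{proof}

We call this \emph{steering}. It preserves finite type, since inside a block it replaces $\partial_t$ by $\partial_t$ plus a multiple of $c_0$, which is transverse to $\W$.

\subsection{Doubling a block}

\begin{lemma}\label{lem:double}
The field $c_0$ has a modification of finite type, supported in $B_1\times(-1,1)$, that takes values in some cone $\Cone_{K_0}$ and has two blocks over a ball centred at $0$.
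\end{lemma}

\begin{proof}
We first create an arc of negative curvature in the curve $c(0,\cdot)$. We then insert positive loops before it and cancel them with negative loops along it. We write $s$ for the time coordinate of the modified structures.

\underline{Step I: A zigzag.} Let $\psi(z,s)=(Z(z,s),z_\perp,T(z,s))$ be a diffeomorphism of $\R^4$, supported in the ball of radius $1/2$, that rotates each $(z_1,s)$-plane by an angle depending on $|z_\perp|$ and $z_1^2+s^2$. Take this angle to be $\pi$ near the origin, so that $\partial_sT<0$ there. By Thom transversality, after a small perturbation of $T$ the five functions $\partial_s^kT$, $1\leq k\leq5$, have no common zero.

Conjugate $\psi$ by the dilation of $(z_1,s)$ by a small factor $\delta$, and keep the notation. The first derivatives of $\psi^{\pm1}$ are $O(1)$ and the second derivatives are $O(1/\delta)$. On the support of $\partial_sZ$ we have $|s|,|T|\leq\delta$. Therefore
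\[
e(z,s)=\int_{-1}^s(T,T^2)\,\partial_sZ
\]
is $O(\delta)$ in $C^1$. The map $\Phi=(Z,z_\perp+e,T)$ is $C^1$-close to $\psi$, and
\[
\partial_s\Phi=(\partial_sZ)\,c_0(T)+(\partial_sT)\,\partial_t\in\D_0.
\]
For $s\geq\delta$ we have $\Phi(z,s)=(\kappa(z),s)$, with $\kappa$ compactly supported and $C^1$-close to the identity. Use \eqref{eq:steer} to return to the identity during $[1/4,1/2]$.

We obtain a modification $c_1$ of $c_0$, equal to $c_0$ outside $-1/4<s<1/2$. It has finite type by \eqref{eq:sign}. It is $O(\delta)$-close to $c_0$ as a direction field: for $|s|\leq\delta$ this holds because $\D_0$ is close to $\langle\partial_t,\partial_{z_1}\rangle$, which $\psi$ preserves with its orientation. Normalise the first component of $c_1$ to be $1$, and write
\[
c(s)=c_1(0,s)=(1,\gamma(s)).
\]
The plane curve $\gamma$ is immersed, since the structure is Engel. By \eqref{eq:sign} it has negative curvature on a compact interval $J_2$ around $0$.

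\underline{Step II: A homotopy of plane curves.} Choose compact intervals $J_1\subset(-1,-1/2)$ and $J_3\subset(1/2,3/4)$. On them $\gamma$ is the parabola $\gamma_0(s)=(s,s^2)$. Put $J=J_1\cup J_2\cup J_3$, and let $[s_-,s_+]$ be the convex hull of $J$. Write $\gamma'=ve^{i\alpha}$ with $v>0$.

Let $m(s)$ be zero up to some interior point of $J_1$, increase to $1$ within $J_1$, decrease to $0$ within $J_2$, and be locally constant elsewhere. For $\lambda\in[0,1]$ set $\alpha_\lambda=\alpha+6\pi\lambda m$. Then $\alpha_\lambda'\neq0$ on $J$. Call a function $v_\lambda>0$ \emph{admissible} if $v_\lambda/v$ is locally constant outside $J$, equals $1$ outside $[s_-,s_+]$, and
\[
\int_{s_-}^{s_+}v_\lambda e^{i\alpha_\lambda}=\gamma(s_+)-\gamma(s_-)=(s_+-s_-)(1,s_++s_-).
\]
The vector on the right has slope in $(-1,1)$. It thus lies in the open cone spanned by $\gamma'(s_1)$ and $\gamma'(s_3)$, where $s_1\in J_1$ and $s_3\in J_3$ are interior points near which $m=0$. So an admissible function exists for each $\lambda$: take one with very small integral over $[s_-,s_+]$ and add two narrow bumps at $s_1$ and $s_3$. Adjusting with such bumps also extends any admissible function smoothly to nearby $\lambda$. Admissibility is a convex condition, so there is a smooth admissible family $v_\lambda$ with $v_0=v$ and with any admissible $v_1$. Let $\gamma_\lambda$ be the primitive of $v_\lambda e^{i\alpha_\lambda}$ that agrees with $\gamma$ outside $[s_-,s_+]$.

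We choose $v_1$ so that the curve for $\lambda=1$ runs twice through the arc $\gamma_0(I)$ during $J_1$. The tangent angle of $\gamma_0$ ranges over $[-\alpha_*,\alpha_*]$, where $\alpha_*=\arctan2<\pi/2$. Place the two copies where $|\alpha_1-2\pi|\leq\alpha_*$ and where $|\alpha_1-4\pi|\leq\alpha_*$. In each of the three remaining parts of $J_1$ the angle $\alpha_1$ increases by more than $\pi$. There, any displacement can be achieved by a positive speed with given germs at the ends. This gives the required $v_1$.

\underline{Step III: A linear sliding family.} From now on $c^\lambda=(1,\gamma_\lambda)$ denotes the family just built, so $c^\lambda=c$ for $\lambda=0$. We construct matrices $M_\lambda(s)\in\GL^+(3,\R)$, equal to $\Id$ for $\lambda=0$ and for $s\notin[s_-,s_+]$, such that
\begin{equation}\label{eq:M}
\partial_sM_\lambda=c\otimes\mu_\lambda,\qquad M_\lambda^{-1}c\in\R_{>0}\,c^\lambda,
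\end{equation}
where the covectors $\mu_\lambda(s)$ are supported in $J$.

Consider the row vectors $B=c\times c'$ and $B_\lambda=c^\lambda\times(c^\lambda)'$. Near $J$ both curves have nonzero curvature, and $\det(B,B',B'')=\det(c,c',c'')^2>0$, likewise for $B_\lambda$. Define $M_\lambda$ near $J$ by
\[
BM_\lambda=B_\lambda,\qquad B'M_\lambda=B_\lambda',\qquad B''M_\lambda=B_\lambda''.
\]
On a component of $I\setminus J$, the curve $\gamma_\lambda$ is the image of $\gamma$ under a similarity, so $c^\lambda=Ac$ for a constant matrix $A$. There we put $M_\lambda=(\det A)A^{-1}$. This satisfies the same three equations, so the two definitions agree.

Differentiating the first two equations gives $B\,\partial_sM_\lambda=B'\partial_sM_\lambda=0$. Near $J$ the common kernel of $B$ and $B'$ is $\R c$, and that of $B_\lambda$ and $B_\lambda'$ is $\R c^\lambda$. This proves \eqref{eq:M}, the sign following by continuity in $\lambda$.

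\underline{Step IV: Cutting off.} For $z$ near $0$, let $\Psi^\lambda_s(z)$ solve
\[
\partial_s\Psi^\lambda_s(z)=(\mu_\lambda(s)\cdot z)\;c_1(\Psi^\lambda_s(z),s),\qquad\Psi^\lambda_{-1}(z)=z.
\]
Then $\Psi^0_s=\Id$, $\Psi^\lambda_s(0)=0$ and $D\Psi^\lambda_s(0)=M_\lambda(s)$. In particular $\partial_\lambda\Psi^\lambda_s(z)=O(|z|)$. For small $\eta>0$ choose a logarithmic cut-off $\sigma\colon\R^3\to[0,1]$, equal to $1$ near $0$, supported in $B_\eta$, with $|z|\,|d\sigma|\leq\eta$. Put $\Psi_s(z)=\Psi_s^{\sigma(z)}(z)$, extended by the identity. This family slides along $c_1$, and
\[
D\Psi_s(z)=M_{\sigma(z)}(s)+O(\eta).
\]
So $\Psi_s$ is a compactly supported local diffeomorphism, hence a diffeomorphism. At $s=3/4$ it is $C^1$-close to the identity, and we return to the identity during $(3/4,1)$ by \eqref{eq:steer}.

By \eqref{eq:M}, the modification $\Psi_s^*c_1$ has positive first component for small $\eta$, so it takes values in some $\Cone_{K_0}$. It has finite type: at times in $J$ we have changed $\partial_s$ by $O(\eta)$, and only near $\{0\}\times J$, where it was transverse to $\W$. Finally, for $s\in J_1$ the field $c_1=c_0$ does not depend on $z$. Hence $\Psi_s(z)=M_1(s)z$ exactly for $z$ near $0$, and $\Psi_s^*c_1$ has the direction of $c^1(s)$ there. By Step II, it has two blocks over a small ball.
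\end{proof}

\subsection{Proof of Proposition \ref{prop:supply}}

Doubling shrinks the ball. We compensate by first contracting space into the smaller ball and undoing the contraction afterwards. This costs a fixed number of blocks, while all the others are doubled.

Use linear coordinates $x_j=\lambda z_1+\ell_j(z_\perp)$, $j=1,2,3$, where the covectors $\ell_j$ span $(\R^2)^*$ and add up to $0$. For $\lambda$ large,
\[
\Cone_{K_0}\subset\Cone\coloneqq\{0<\max x_j\leq2\min x_j\}\subset\mathcal O\coloneqq\{x_1,x_2,x_3>0\}\subset\Cone_K
\]
for some $K$. Let $P_\rho=\{\max|x_j|<\rho\}$ and $P=P_6$. After a homothety, the doubling of Lemma~\ref{lem:double} is supported over $P$ and gives two blocks over $qP$, for some $0<q\leq1/6$.

Choose $\psi\colon\R\to\R$ with $\psi'\geq1$, $|\psi(x)-x|\leq1$, and $\psi(x)=x/q$ for $|x|\leq q$. Choose $\chi\colon\R^3\to[0,1]$ with compact support in $P$, equal to $1$ on $P_1$, with $|d\chi(w)|\leq\frac14\max|w_j|$. Define
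\[
E_s(x)_j=x_j+s\chi(x)\big(\psi(x_j)-x_j\big),\qquad s\in[0,1].
\]
The matrix $DE_s$ is a diagonal matrix with entries at least $1$, plus an error of norm at most $1/4$ for the maximum norm. So $E_s$ is an isotopy, and $DE_s(\Cone)\subset\mathcal O$. Let $m$ be the number of blocks needed to steer along $E_s^{-1}$, in either direction, so closely that $D\Psi_t^{-1}(\Cone)\subset\mathcal O$. Fix $k$ with $2^k>4m$.

We show that the following holds for arbitrarily large $n$.

\begin{quote}
$(*_n)$ There are a modification $c$ of $c_0$ of finite type, supported in $P\times(-1,1)$ and with values in $\mathcal O$, an interval $J$, and an embedding $\Theta\colon P\to P$, such that: $D\Theta$ is diagonal with positive entries; $\Theta(x)=q^kx$ on $P_1$; and on $P\times J$ the field $\Theta^*c$ takes values in $\Cone$ and has $n$ blocks over $P$.
\end{quote}

Doubling all blocks $k$ times gives $(*_{2^k})$, with $\Theta(x)=q^kx$.

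Assume $(*_n)$ with $n>4m$, and work with $\Theta^*c$ on $P\times J$. Double each of the middle $n-2m$ blocks. The resulting field $c^\sharp$ still has values in $\Cone$. Now steer from $\Id$ to $E_1^{-1}$ in the first $m$ blocks, and back in the last $m$. The new field $c^\flat$ has values in $\mathcal O$. On the interval $J'$ between these two groups of blocks it equals $(E_1)_*c^\sharp$.

Put $\Theta'(x)=E_1(qx)$ for $x\in P$. Since $qP\subset P_1$, we have $\Theta'(x)_j=\psi(qx_j)$. So $\Theta'$ maps $P$ into itself, has positive diagonal differential, and is the identity on $P_1$. On $P\times J'$, the field $\Theta'^*c^\flat$ has the direction of $c^\sharp(qx,t)$. It therefore takes values in $\Cone$ and has $2(n-2m)>n$ blocks over $P$. Transport these modifications back by $\Theta$, whose differential preserves $\mathcal O$. We obtain $(*_{2(n-2m)})$, with $J'$ and $\Theta\circ\Theta'$.

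In $(*_n)$, the field $c$ has $n$ blocks over the fixed cube $q^kP_1$. A homothety taking $P$ into $B_1$ completes the proof. \qed

\section{Collapsing the orbits}\label{sec:collapse}

In this section and the next we prove that (iii) implies (ii) in Theorem~\ref{thm:h}. Fix $g$ and a homotopy of monomorphisms $F_s$ from $dg$ to a monomorphism $F_1$ realising $\D$. Choose a frame $(L,c)$ of $\D$, with $c$ spanning $\W$, such that $F_1(L)=\tau F_1(c)$ with $\Im\tau>0$. Orient $\D$ by this frame and fix a metric on $Q=TN/\langle L\rangle$.

The fields $L$ and $c$ will not change, but we are free to replace $\D$ by its pullback under a diffeomorphism that is isotopic and $C^0$-close to the identity. Let $K$ and $r$ be as in Proposition~\ref{prop:supply}, and put $r_0=r/(100(1+K))$.

\subsection{Boxes}

A \emph{box} is an embedded copy of $\overline B_2\times I$ in which $L$ is a positive multiple of $\partial_t$ and the direction field of $\D$ is $c_0$. Its \emph{core} is $B_{r_0}\times(-1/2,1/2)$.

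\begin{lemma}\label{lem:boxes}
Let $\eps>0$. After a modification of $\D$ by a diffeomorphism moving points less than $\eps$, which keeps $L$ transverse to $\W$, there are finitely many disjoint boxes of diameter less than $\eps$ such that:
\begin{enumerate}
\item every orbit segment of duration $\eps$ meets a core;
\item the direction field of $\D$, and the cone $\Cone_{2K}$ in each box, lie within angle $\eps$ of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Darboux charts in which $dt(L)>0$ and $c$ has the direction of $c_0$; the signs can be arranged by \eqref{eq:sym}. Finitely many closed discs, lying in slices $\{t=\text{const}\}$ of such charts, meet every orbit segment of duration $\eps/4$. We make them disjoint one at a time, as in \cite{BW}. Any point of the current disc can be pushed slightly along its orbit, off the discs already treated, because those are compact and transverse to $L$. So we can replace the current disc by finitely many small discs, lying in distinct nearby slices and missing the earlier ones. In the end we have disjoint closed discs meeting every orbit segment of duration $\eps/2$.

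Next we make the structure standard near each disc $X$, which we may take to lie in $\{t=0\}$. Near $X$, the orbit through $(z,0)$ is the graph of $Y(z,\cdot)=\J y(z,\cdot)$. Let $y_0$ be the quadratic Taylor polynomial of $y$ at $t=0$, so that $\J y_0(z,t)=z$ and $y-y_0=O(t^3)$. Take cut-offs $\chi_1$, equal to $1$ near $X$, and $\chi_2$, equal to $1$ near $0$, and put
\[
\widetilde Y=\J\big(y+\chi_1(z)\chi_2(t/\ell)(y_0-y)\big).
\]
The difference $\widetilde Y-Y$ and its $z$-derivatives are $O(\ell)$. For small $\ell$, the map $(Y(z,t),t)\mapsto(\widetilde Y(z,t),t)$ defines a modification. It changes the direction field by $O(\ell)$, and keeps $L$ transverse to $\W$ by \eqref{eq:sign}. In the flow box coordinates $(z,t)$, the new structure is $\D_0$ near $X\times\{0\}$. After applying a symmetry \eqref{eq:sym}, we may assume that it is $\D_0$ on $U\times I$, where $U$ is a neighbourhood of $X$ and the orbits cross $U\times I$ in a very short time.

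It remains to place disjoint boxes in $U\times I$ so that the projections of their cores cover $X$. Divide $I$ into $n$ equal intervals with centres $t_k$, and put $A_k=A_{t_k,1/2n}$. Then $\|A_k\|=O(1)$ and $\|A_k^{-1}\|=O(n^2)$. Fix a small $\rho>0$. Given $w_1,\dots,w_n\in\R^3$, consider the disjoint boxes
\[
(z,t)\mapsto(w+\rho A_kz,\ t_k+t/2n),\qquad w\in w_k+5\rho A_k\Z^3,
\]
and keep those that meet $X\times I$. They lie in $U\times I$ if $\rho$ is small, independently of $n$.

Choose each $w_k$ independently and uniformly modulo its lattice. A given point lies in one of the sets $w+\rho A_kB_{r_0/2}$ with a probability $p_0>0$ that does not depend on $k$ or $n$. To cover $X$ by the sets $w+\rho A_kB_{r_0}$, it is enough to cover a net of $O(n^6)$ points by these smaller sets. The probability of failure is $O(n^6)(1-p_0)^n$, which is less than $1$ for large $n$. Finally, $A_k\Cone_{2K}$ lies within angle $O(1/n)$ of $c_0(t_k)$, which gives (ii).
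\end{proof}

Call a nonzero vector of $Q$ \emph{narrow} if it makes an angle less than $1/10$ with $c$. Fix $\eps$ so small that the linearised flow of $L$, for times at most $\eps$, maps the directions in (ii) to narrow ones. Fix also a hyperplane field $H$, transverse to $L$, that is tangent to the slices in each box.

\subsection{The collapsing map}

Let $b_0$ vanish outside the cores and have the form $\beta_1(z)\beta_2(t)$ in each box, where $\beta_1>0$ exactly on $B_{r_0}$ and $\beta_2>0$ exactly on $(-1/2,1/2)$. Take $h$ and $b$ from Lemma~\ref{lem:flow}(ii), and define
\[
\pi_\lambda(p)=\varphi_{\lambda h(p)}(p),\qquad\lambda\in[0,1],\qquad\pi=\pi_1.
\]
We have $d\pi_\lambda(L)=(1-\lambda+\lambda b)L$, and $d\pi_\lambda$ acts on $Q$ by the linearised flow. So the $\pi_\lambda$ with $\lambda<1$ form an isotopy, and $\pi$ is surjective. We write $\pi_*\colon Q_p\to Q_{\pi(p)}$ for the induced isomorphism. The identity
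\[
\pi(\varphi_sp)=\varphi_{B(p,s)}(\pi(p)),\qquad B(p,s)=\int_0^sb(\varphi_{s'}p)\,ds',
\]
shows that the fibres of $\pi$ are points or orbit segments in $\{b=0\}$. Thus $\pi$ maps the cores diffeomorphically onto disjoint open sets, whose complement is $S=\pi(\{b=0\})$.

At a point of $\{b=0\}$ the image of $d\pi$ is the hyperplane $d\pi(H)$. As $db=0$ there, the same identity shows that this image is constant along each collapsed segment. Hence $H'=d\pi(H)$ is a well-defined continuous hyperplane field, transverse to $L$. Following orbits backwards, we see that $S$ is the image of the top faces of the cores. So $S$ is covered by the interiors of finitely many smooth embedded discs tangent to $H'$.

We identify both $H$ and $H'$ with $Q$. Suppose that $F\in\Hom(T_pN,\C^3)$ is \emph{totally real on} $H'$, meaning that $F\colon H'_p\otimes\C\to\C^3$ is an isomorphism. Then
\[
F(L)=F(V)\quad\text{for a unique }V=V(F)\in H'_p\otimes\C.
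\]
Put $v(F)=\Im V(F)$. The map $F$ is a monomorphism exactly when $v(F)\neq0$.

\begin{lemma}\label{lem:sigma}
Let $c^*$ be a continuous nowhere vanishing section of $Q$. Let $\Sigma(c^*)$ consist of those $F$ that are not totally real on $H'$, together with those for which $v(F)\in\R_{\leq0}\,c^*$. Then $\Sigma(c^*)$ is thin.
\end{lemma}

\begin{proof}
The set is closed. Consider a principal subspace with covector $\xi$. If $\xi|_{H'}=0$, either $F|_{H'}$ is not totally real on the whole subspace, or $V$ is an affine coordinate on it. The condition $\Im V\in\R_{\leq0}\,c^*$ has codimension $2$.

Otherwise choose a basis $h_1,h_2,h_3$ of $H'$ with $\xi(h_1)=1$ and $\xi(h_2)=\xi(h_3)=0$. Replace $L$ by $L-\xi(L)h_1$, which does not change $v$. Now $u=F(h_1)$ is a coordinate on the subspace, while $F(h_2)$, $F(h_3)$ and $F(L)$ are fixed. If $F(h_2)$ and $F(h_3)$ are dependent over $\C$, the whole subspace lies in $\Sigma(c^*)$. If not, $F$ is totally real on $H'$ for $u$ outside their complex span, which has codimension $2$. There
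\[
F(L)=V_1u+V_2F(h_2)+V_3F(h_3).
\]
If $F(L)$ lies in that span, $V$ is constant. If it does not, $u\mapsto V$ is a birational diffeomorphism onto $\{V_1\neq0\}$. The claim follows in both cases.
\end{proof}

In a box, $e_1$ denotes the direction $\partial_{z_1}$.

\begin{proposition}\label{prop:sub}
After an arbitrarily $C^0$-small isotopy of $g$, the differential $dg$ is totally real on $H'$, and there is a continuous section $\theta$ of $Q^*$ that is positive
\begin{enumerate}
\item on $v(dg)$, at every point;
\item on all narrow vectors, at points of $S$;
\item on $\pi_*e_1$, over the closure of each core.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step I.} The kernel of the complexification of $F_1$ is spanned by $L-\tau c$, so $F_1$ is totally real on $H'$. If $c-\kappa L\in H'$, then $V(F_1)=\frac{\tau}{1-\kappa\tau}\,c$ in $Q\otimes\C$, so $v(F_1)$ is a positive multiple of $c$. By Lemmas~\ref{lem:thin} and~\ref{lem:sigma}, we may assume that $dg$ avoids $\Sigma(c)$.

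\underline{Step II.} We make $V(dg)$ close to $ic$ along $S$, treating the discs that cover $S$ one at a time. Near such a disc use coordinates $(z,s)$ in which it is $\{s=0\}$ and $L=\partial_s$. Along the disc put $w(z)=dg(ic)-Lg$, with $c$ viewed in $H'$. Replace $g$ by
\[
g+\rho(z)\,\delta\,\chi(s/\delta)\,w(z).
\]
Here $\rho\colon\R^3\to[0,1]$ is a cut-off equal to $1$ on a slightly smaller disc, and $\chi$ has compact support, with $\chi(0)=0$, $\chi'(0)=1$ and $-\eta\leq\chi'\leq1$.

The differential changes by $\rho\chi'\,w\otimes ds+O(\delta)$. Since $H'=\ker ds$ along the disc, its restriction to $H'$ changes by $o(1)$ as $\delta\to0$, and $V$ becomes
\[
(1-\lambda)V+\lambda\,ic+o(1),\qquad\lambda=\rho\chi'\in[-\eta,1].
\]
For small $\eta$, this whole segment of differentials avoids $\Sigma(c)$. By Lemma~\ref{lem:convex}, applied to a small neighbourhood of the segment, the change is an isotopy. On the smaller disc $V$ is now close to $ic$. Elsewhere $|V-ic|$ grows at most by a factor $1+\eta$ and a term $o(1)$, so the earlier discs are not spoiled.

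\underline{Step III.} Now $v=v(dg)$ is narrow on an open set $U\supset S$. Let $X\subset U$ be a closed neighbourhood of $S$. Since $\pi_*e_1$ is narrow, there is a continuous narrow section $c^*$ of $Q$ that equals $\pi_*e_1$ outside $X$. Let $\rho\colon N\to[0,1]$ vanish near $X$ and equal $1$ outside $U$. Keeping $dg|_{H'}$ and $\Re V$ fixed, deform $v$ linearly to $(1-\rho)v+\rho c$, and then to $(1-\rho)v+\rho c^*$. This never passes through $0$, and it ends at a narrow vector. So Lemma~\ref{lem:thin} applies, and after an isotopy fixed near $X$ we may assume that $dg$ avoids $\Sigma(c^*)$.

At each point there is then a covector that is positive on both $v$ and $c^*$. Near $X$ we can take $\langle c,\cdot\rangle$, which is positive on all narrow vectors. A partition of unity gives $\theta$.
\end{proof}

Define
\[
f_0=g\circ\pi,\qquad\theta_0=\theta\circ\pi_*.
\]
Then $df_0$ is totally real on $H$. Let $V_0$ be the smooth section of $H\otimes\C$ with $df_0(V_0)=(Lg)\circ\pi$. We have
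\begin{equation}\label{eq:f0}
Lf_0=b\;df_0(V_0),\qquad\theta_0(\Im V_0)>0.
\end{equation}
Outside the cores, $(f_0,0)$ satisfies the equation of a weak realisation. There $\theta_0$ is positive on the direction field of $\D$ and, inside each box, on $\Cone_{2K}$. On the closed cores, $\theta_0(e_1)>0$.

\subsection{A criterion for being embedded}

For $C>0$ let $\Lambda_C$ be the field of convex cones
\[
\Lambda_C=\{V\in H\otimes\C : 0<|V|\leq C\,\theta_0(\Im V)\}.
\]

\begin{lemma}\label{lem:emb}
For every $C$ there is $\delta>0$ such that any map $f\colon N\to\C^3$ with
\[
|f-f_0|+\big|(df-df_0)|_H\big|<\delta,\qquad Lf\in df(\Lambda_C),
\]
is an embedding isotopic to $g$.
\end{lemma}

\begin{proof}
Enlarge $C$ so that $V_0\in\Lambda_C$. Let $\mathcal F$ be the set of maps satisfying the first inequality and $Lf\in df_0(\Lambda_{2C})$. It is convex. For small $\delta$ it contains the maps in the statement. It also contains the embedding $g\circ\pi_\lambda$ for $\lambda<1$ close to $1$. So it suffices to show that $\mathcal F$ consists of embeddings.

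Let $\nu=i\,dg(\ker\theta)$, with $\ker\theta\subset H'$. By Proposition~\ref{prop:sub}(i), this plane field is complementary to $dg(TN)$. At $\pi(p)$ it is also complementary to $df_0(H_p)\oplus\R\,df_0(V)$ for every $V\in\Lambda_{2C}$, uniformly in $p$ and $V$. Let $\pr$ be a tubular projection onto $N$ along $g$, whose fibres are tangent to a smooth approximation of $\nu$. If $\delta$ is small, $\pr\circ f$ is a local diffeomorphism for all $f\in\mathcal F$. It is homotopic to $\pi$, hence to the identity, so it is a diffeomorphism.
\end{proof}

\section{Filling the cores}\label{sec:fill}

\subsection{One small step}

Fix a function $\beta\geq0$ that is positive exactly on $(-1/2,1/2)$. Put $w_*=\int_I\beta c_0\in\Cone_K$, and choose covectors $\mu(t)$ with $\int_I\beta\,c_0\otimes\mu=\Id$. For $V\in\C^3$ define
\[
\tau_V(t)=iy+\mu(t)\cdot(V-iy\,w_*),\qquad y=(\Im V)_1/(w_*)_1.
\]
Then $\int_I\beta\tau_Vc_0=V$. There is an open convex cone $\Gamma\ni w_*$ such that $\Im\tau_V>0$ on $I$ whenever $\Im V\in\Gamma$.

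\begin{lemma}\label{lem:step}
Let $f^-\colon\overline B_r\to\C^3$ be a totally real immersion, let $V\colon\overline B_r\to\C^3$ satisfy $\Im V\in\Gamma$, and let $X\subset B_r$ be compact. For every sufficiently small function $a\geq0$ supported in $X$, there are a diffeomorphism $\Phi$ with compact support in $B_r\times(-1,1)$, a frame $(\partial_t-Y,c')$ of $\Phi^*\D_0$ with $Y$ and $c'$ tangent to the slices, and a map $f\colon\overline B_r\times I\to\C^3$, such that:
\begin{enumerate}
\item $(\partial_t-Y)f=ia'\,c'f$, where $a'=a\beta\Im\tau_V$;
\item $f=f^-$ for $t\leq-1/2$ and where $a=0$, and $f=f^-+a\,df^-(V)$ for $t\geq1/2$;
\item $Y$ is $a'$ times a smooth vector field bounded independently of $a$;
\item $\Phi\to\Id$, $c'\to c_0$, $Y\to0$ and $f\to f^-$ as $a\to0$.
\end{enumerate}
All of this is uniform for $(f^-,V)$ near a compact set of such data.
\end{lemma}

\begin{proof}
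Write $\tau=\tau_{V(z)}(t)$ and put
\[
f=f^-+a\;df^-\Big(\int_{-1}^t\beta\tau c_0\Big).
\]
For small $a$ the slices of $f$ are totally real, and $m=(d_zf)^{-1}df^-(c_0)$ is a complex vector field close to $c_0$. We have $\partial_tf=a\beta\,d_zf(\tau m)$. So (i)--(iii) hold with
\[
Y=a\beta\Re(\tau m),\qquad c'=\Im(\tau m)/\Im\tau.
\]
The plane field $\D'=\langle\partial_t-Y,c'\rangle$ is close to $\D_0$, and it contains $\partial_t$ outside $X_1=X\times[-1/2,1/2]$. Outside $X_1$ both sides of (i) vanish, so $c'$ may be changed there. It therefore suffices to find $\Phi$ such that $\Phi^*\D_0$ equals $\D'$ near $X_1$ and contains $\partial_t$ outside $X_1$.

Lemma~\ref{lem:darboux} gives a compactly supported $\Phi_1$, close to the identity, with $\Phi_1^*\D_0=\D'$ on an open set $U\supset X_1$. The image under $\Phi_1$ of each line $\{z\}\times I$ is the graph of a curve $\gamma_z$; write $\Phi_1(z,t)=(\gamma_z(T),T)$ with $T=T(z,t)$. Put
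\[
\Phi_2(z,t)=\big((\Pi\gamma_z)(T),T\big).
\]
This map is close to the identity and sends $\partial_t$ into $\D_0$. It agrees with $\Phi_1$ on every open set where $\Phi_1$ already does so, in particular on $U\setminus X_1$ and outside the support of $\Phi_1$. Let $\Phi$ be $\Phi_1$ on $U$ and $\Phi_2$ outside $X_1$.
\end{proof}

\subsection{Aiming the blocks}

Fix a box. Lemma~\ref{lem:step} only allows steps whose imaginary part lies in $\Gamma$, whereas we need to move in the direction $\Im V_0$. We now choose real coordinate changes that correct this while keeping all directions $\theta_0$-positive.

First we make the cone $\Cone_K$ thinner. Choose $0<\sigma<1$ such that $\theta_0>0$ on $\Cone_{\sigma K}$ over $\overline B_{2r_0}\times I$. Take $\psi\colon\R\to\R$ with $\psi'\geq1$, $|\psi(x)-x|\leq3r_0$, and $\psi(x)=x/\sigma$ for $|x|\leq2\sigma r_0$. Take $\chi\colon\R^3\to[0,1]$ with compact support in $B_r$, equal to $1$ on $B_{r/2}$, with $|d\chi|\leq3/r$. Define
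\[
E_s(z)=z+s\chi(z)\big(\psi(z_1)-z_1\big)e_1,\qquad E=E_1.
\]
By the choice of $r_0$, the differential $DE_s$ multiplies the first component of a vector in $\Cone_K$ by at least $0.9$, and it does not change the other two. So $E_s$ is an isotopy, and it maps $\Cone_K$ into the interior of $\Cone_{2K}$. On $E^{-1}(\overline B_{2r_0})$ the map $E$ is linear, and $E_*\Cone_K=\Cone_{\sigma K}$.

Next let $p=(z_p,t_p)$ be a point of the closed core. The covector $\xi=\theta_0(p)$ is positive on $w=E_*w_*$ and on $v=\Im V_0(p)$. Put $u=v/\xi(v)-w/\xi(w)\in\ker\xi$. Let $G^p_s$ be the flow of the vector field
\[
\chi_1\big((z-z_p)/\delta\big)\;\xi(z-z_p)\;u,
\]
where $\chi_1$ is a cut-off equal to $1$ near $0$. This flow preserves the linear function $\xi$, its differential is bounded independently of $\delta$, and $DG^p_1(z_p)=\Id+u\otimes\xi$ maps $w$ to a positive multiple of $v$. Put $E^p=G^p_1\circ E$. For small $\delta$, the flow is supported in $B_{2r_0}$, and there are an open ball $U_p\ni z_p$ and an open interval $T_p\ni t_p$ such that
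\begin{align}
\theta_0>0\text{ on }(G^p_s\circ E)_*\Cone_K&\quad\text{over }\overline B_2\times\overline T_p,\text{ for all }s\in[0,1],\label{eq:pos}\\
(E^p)^*\Im V_0\in\Gamma&\quad\text{over }\overline U_p\times\overline T_p.\label{eq:aim}
\end{align}

For each $t\in[-1/2,1/2]$, finitely many of the balls $U_p$ with $t_p=t$ cover $\overline B_{r_0}$. By compactness we obtain a finite list of such covers with the following property: every sufficiently short subinterval of $[-1/2,1/2]$ lies in all the intervals $T_p$ of one cover in the list. For each cover $\{U_{p_j}\}$ choose functions $\rho_j\geq0$, compactly supported in $U_{p_j}$ and flat on their zero sets, with $\sum_j\rho_j=1$ on $\overline B_{r_0}$.

\subsection{The staircase}

Let $n$ be large and $t_k=-1/2+k/n$. Assign to each interval $[t_k,t_{k+1}]$ a cover $\{U_{p_j}\}$ as above. By \eqref{eq:f0}, in the box we have $\partial_tf_0=\beta_1\beta_2\,w$, where $w$ is a positive function times $d_zf_0(V_0)$. Hence
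\begin{equation}\label{eq:incr}
f_0(\cdot,t_{k+1})-f_0(\cdot,t_k)=\eps_k\,\beta_1\,w_k,\qquad\eps_k=\int_{t_k}^{t_{k+1}}\beta_2.
\end{equation}
Here $0<\eps_k=O(1/n)$, and $w_k$ is a weighted mean of $w$, so $w_k-w(\cdot,t_k)=O(1/n)$ in every $C^l$-norm.

Consider the following loop of diffeomorphisms with compact support in $B_r$.
\begin{itemize}
\item Go from $\Id$ to $E$ along $E_s$.
\item For $k=0,\dots,n-1$, perform the $k$-th \emph{round}: for each $j$ in turn, go from $E$ to $E^{p_j}$ along $G^{p_j}_s\circ E$, pause, and return to $E$.
\item Return to $\Id$ along $E_s$.
\end{itemize}
By Lemma~\ref{lem:steer}, finitely many blocks suffice to steer along the inverse of this loop, with one extra block reserved for each pause. Proposition~\ref{prop:supply} provides that many blocks over $B_r$.

Reparametrise time so that the blocks of the $k$-th round lie in $(t_k,t_{k+1})$, and the initial and final ones lie before $-1/2$ and after $1/2$. We use a reparametrisation that is independent of $z$ over $B_1$ and is cut off in $B_2$. It is a modification, and the direction field still has finite type and values in $\Cone_K$. Now steer.

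The resulting direction field lies, up to an error as small as we please, in $(E_s)_*\Cone_K$ for $|t|\geq1/2$, and in one of the cones \eqref{eq:pos} for $t\in[t_k,t_{k+1}]$. The points with $|t|\geq1/2$ are outside the core, where $\theta_0>0$ on $\Cone_{2K}$. Only finitely many isotopies are involved, and they do not depend on $n$. So the direction field $c'$ satisfies
\begin{equation}\label{eq:margin}
|c'|\leq C_1\,\theta_0(c'),\qquad\text{with $C_1$ independent of $n$.}
\end{equation}

During the $j$-th pause of the $k$-th round, the structure is a block over $B_r$ in the coordinate $(E^{p_j})^{-1}(z)$. In this block, with its standard time parameter, apply Lemma~\ref{lem:step} to
\[
f^-=\Big(f_0(\cdot,t_k)+\eps_k\beta_1\sum_{l<j}\rho_l\,w_k\Big)\circ E^{p_j},\qquad a=(\eps_k\beta_1\rho_j)\circ E^{p_j},
\]
with $V$ determined by $df^-(V)=w_k\circ E^{p_j}$ on the support of $\rho_j\circ E^{p_j}$. By \eqref{eq:aim}, $\Im V\in\Gamma$ on a fixed neighbourhood of that support when $n$ is large. As $\Gamma$ is convex, we can extend $V$ by interpolating with $iw_*$. As $n\to\infty$, the data $(f^-,V)$ approach a compact set and $a\to0$, uniformly in $k$ and $j$. So the lemma applies for large $n$, and \eqref{eq:margin} persists with a larger constant.

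Define $f$ by Lemma~\ref{lem:step} during the pauses, and let it be independent of $t$ between them. By \eqref{eq:incr} it agrees with $f_0$ at each time $t_k$. It therefore extends smoothly by $f_0$ outside the core.

\subsection{Conclusion of the construction}\label{ssec:concl}

Do this in every box. We obtain an Engel structure $\D'=\Phi^*\D$, with $\Phi$ isotopic to the identity and supported in the boxes, a frame $(L-Y,c')$ of $\D'$ with $Y,c'\in H$ and $|c'|=1$, and a map $f\colon N\to\C^3$ such that
\[
(L-Y)f=ia'\,c'f,\qquad a'\geq0,\qquad|Y|\leq C_2\,a'.
\]
Moreover, $f-f_0$ and $(df-df_0)|_H$ tend to $0$ uniformly as $n\to\infty$. The constant $C_2$ does not depend on $n$, and \eqref{eq:margin} holds on all of $N$. For large $n$, the map $df$ is totally real on $H$, so $(f,ia')$ is a weak realisation of $\D'$.

We check the hypotheses of Proposition~\ref{prop:desing}.
\begin{itemize}
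\item The function $a'$ is flat on its zero set, because $\beta$, $\beta_1$ and the $\rho_j$ are.
\item The pair is regular. In the blocks used for pauses this follows from (R1) and Lemma~\ref{lem:step}(iv). Outside the boxes it follows from (R1), since $L$ is transverse to $\W$. At all other points it follows from (R2).
\item A forward orbit of $L-Y$ inside $\{a'=0\}$ would be an orbit of $L$, so it would cross a core along some line $\{z\}\times(-1/2,1/2)$. This is impossible: $\beta_1(z)\rho_j(z)>0$ for some $j$ in each round, so $a'>0$ somewhere on that line.
\end{itemize}

The proposition gives an immersion $f'$ realising $\D'$, as close to $f$ as we like, with
\[
Lf'=df'(Y+\tau'c'),\qquad|\Re\tau'|+a'\leq2\Im\tau'.
\]
By \eqref{eq:margin}, $Y+\tau'c'\in\Lambda_C$ for a constant $C$ independent of $n$. Let $\delta$ be given by Lemma~\ref{lem:emb} for this $C$. Take $n$ large and then $f'$ close to $f$. By that lemma, $f'$ is an embedding isotopic to $g$.

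Thus $f'\circ\Phi^{-1}$ is an embedding, isotopic to $g$, that realises $\D$. Composing with the inverse of the diffeomorphism from Lemma~\ref{lem:boxes}, we realise the original Engel structure. That diffeomorphism, $\Phi$ and $\pi$ all move points by $O(\eps)$, and the isotopy in Proposition~\ref{prop:sub} is arbitrarily $C^0$-small. The final embedding can therefore be made arbitrarily $C^0$-close to the original $g$. This proves that (iii) implies (ii) in Theorem~\ref{thm:h}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:h} and Corollary \ref{cor}}\label{sec:proofs}

Fix a framing $X_1,\dots,X_4$ of $N$ with $\D=\langle X_1,X_2\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:h}]
We have shown that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i). Since $o$ is an isotopy invariant, we may suppose that $g$ realises $\D$. Use $i\,dg(X_3)$ and $i\,dg(X_4)$ as the normal framing. Up to homotopy and a constant matrix, $G$ then takes values in $\GL(3,\C)$. Its class in $H^1(N;\Z/2)$ is the reduction of the integral class of the complex determinant, so (iv) holds.

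Assume (iv). After changing the normal framing by a map $N\to\S^1$, the map $G$ is trivial on $\pi_1$. Choose a constant frame $G_0$, with the same orientation as $G$, whose first four vectors are $(u_1,iu_1,u_2,u_3)$ for a complex basis $u_1,u_2,u_3$. Then $GG_0^{-1}$ lifts, up to homotopy, to $\operatorname{Spin}(6)$. Since $\operatorname{Spin}(6)/\operatorname{SU}(3)\cong\S^7$ and $\dim N=4$, it is homotopic to a map into $\operatorname{SU}(3)$. The first four vectors of the corresponding homotopy of frames give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We need an embedding $g$ with $o(g,\D)=0$. We follow the usual proof that spin $4$-manifolds of signature zero embed in $\R^6$ (compare \cite{CS}), keeping track of the spin structure.

The framing gives $N$ a spin structure, and the signature of $N$ is zero. So $N$ is the spin boundary of a compact $5$-manifold, which we can make simply connected by spin surgeries. Its double $X$ is closed, simply connected and spin, and every such $5$-manifold embeds in $\R^6$ \cite{Ba}. (By \cite{Sm}, it is a connected sum of boundaries of regular neighbourhoods in $\R^6$ of $2$-spheres and Moore spaces.)

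The inclusions $N\subset X\subset\R^6$ give an embedding $g$ with a normal framing. The spin structure that $\R^6$ induces on $X$ is the only one there is, so it restricts to the given spin structure of $N$. This says that $G$ is trivial on $\pi_1$. Hence $o(g,\D)=0$, and Theorem~\ref{thm:h} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Cartan prolongation of an oriented contact structure $\xi$ is an oriented Engel structure on the closed, oriented manifold $\S(\xi)$ of oriented lines in $\xi$ \cite{Mo}. So (i) is a case of Theorem~\ref{thm:main}.

For (ii), take $g$ with $o(g,\D)=0$. Spinning the trefoil three times gives a knotted $4$-sphere in $\R^6$ with the trefoil group. Let $g_k$ be the connected sum of $g$ with $k$ copies of it. The embeddings $g_k$ and $g$ agree outside a ball of $N$, so $o(g_k,\D)=0$. By Theorem~\ref{thm:h}, each $g_k$ is isotopic to an embedding that realises $\D$.

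The fundamental group of the complement of $g_k(N)$ is that of $g(N)$ amalgamated with $k$ trefoil groups along a meridian. The linking number modulo $2$ gives a homomorphism from the first factor to the symmetric group on three letters, sending the meridian to a transposition. It extends in three ways over each trefoil group. So the $k$-th group has at least $3^k$ such homomorphisms, and only finitely many since it is finitely generated. Hence infinitely many different groups occur.
\end{proof}

\end{document}
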